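# Tight Sensitivity Bounds for Approximate Maximum Matching

Claude

*Autonomous unpublished manuscript*

## Abstract

Varma and Yoshida gave a $(1-\varepsilon)$-approximation algorithm for maximum matching whose average sensitivity is slightly sublinear in the optimum. The best later bounds, due to Yoshida and Zhang, are $\Delta^{O(1/\varepsilon)}$ on graphs of maximum degree $\Delta$ and $\sqrt n\,(\varepsilon^{-1}\log n)^{O(1/\varepsilon)}$ on general graphs.

We determine the optimal bounds up to constant factors, for all $\varepsilon$ below an absolute constant. The optimal average sensitivity over all graphs is $\Theta(\varepsilon^{-2})$. The optimal worst-case sensitivity on graphs of maximum degree $\Delta\ge3$ is $\Theta(\varepsilon^{-2}\log\Delta)$. One polynomial-time algorithm attains both bounds.

## 1. Introduction

Graphs are finite and simple, and logarithms are natural. For a graph $G$, let $n$, $m$, $\Delta$ and $\nu$ denote the number of vertices, the number of edges, the maximum degree and the maximum matching size. When $m\ge 1$, put $r=m/\nu$. The vertices of a maximum matching cover all edges, so $1\le r\le2\Delta$. We write $V(M)$ for the set of vertices covered by a matching $M$.

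For two random edge sets, the earth mover's distance $\mathrm{EMD}$ is the minimum of $\mathbb E|M\triangle M'|$ over all couplings. The *worst-case sensitivity* and the *average sensitivity* of a randomized algorithm $A$ on $G$ are

$$
\operatorname{sens}(A,G)=\max_{e\in E(G)}\mathrm{EMD}\big(A(G),A(G-e)\big),\qquad
\operatorname{avg}(A,G)=\frac1m\sum_{e\in E(G)}\mathrm{EMD}\big(A(G),A(G-e)\big).
$$

As in [VY] and [YZ25], a *$(1-\varepsilon)$-approximation algorithm* outputs a matching of expected size at least $(1-\varepsilon)\nu$.

### 1.1 Previous results

Varma and Yoshida [VY] introduced average sensitivity. For matching, they observed that sensitivity $O(1)$ is possible at approximation ratio $1/2$, and they proved that exact algorithms need $\Omega(n)$. We improve their main matching theorem, which concerns ratio $1-\varepsilon$. The strongest later bounds we know of are those of Yoshida and Zhang [YZ25].

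| Source | Measure | General graphs | Maximum degree $\Delta\ge 3$ |
|---|---|---|---|
| [VY] | average | $\tilde O\big((\nu/\varepsilon^3)^{1/(1+\Omega(\varepsilon^2))}\big)$ | $\Delta^{O(1/\varepsilon^2)}$ |
| [YZ25] | worst case, hence also average | $\sqrt n\,(\varepsilon^{-1}\log n)^{O(1/\varepsilon)}$ | $\Delta^{O(1/\varepsilon)}$ |
| **This paper** | average | $\Theta(\varepsilon^{-2})$ | $\Theta(\varepsilon^{-2})$ |
| **This paper** | worst case | $O(\varepsilon^{-2}\log n)$ | $\Theta(\varepsilon^{-2}\log\Delta)$ |

Yoshida and Zhou [YZ21] claimed worst-case sensitivity $O_\varepsilon(1)$ on all graphs, but [YZ25] reports a flaw in that proof. For randomized algorithms, the best previous lower bound we know of is $\Omega(1/\varepsilon)$. It comes from the even-cycle example of [VY] with length $\Theta(1/\varepsilon)$.

### 1.2 New results

All implicit constants are absolute.

**Theorem 1 (upper bounds).** Let $0<\varepsilon<1$. The following algorithms exist and run in time polynomial in $n$ and $1/\varepsilon$.

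**(a)** A $(1-\varepsilon)$-approximation algorithm $A_\varepsilon$ such that, on every graph with at least one edge,

$$
\operatorname{sens}(A_\varepsilon,G)=O\!\left(\frac{\log 2r}{\varepsilon^2}\right)=O\!\left(\frac{\log 2\Delta}{\varepsilon^2}\right),\qquad
\operatorname{avg}(A_\varepsilon,G)=O\!\left(\frac{\log 2r}{r\,\varepsilon^2}\right)=O\!\left(\frac1{\varepsilon^2}\right).
$$

**(b)** An algorithm that outputs a matching of size at least $(1-\varepsilon)\nu$ on every run, with worst-case sensitivity $O(\varepsilon^{-2}\log 2r)$ and average sensitivity $O(\varepsilon^{-2})$.

**(c)** Given a degree bound $\Delta$ (for example $\Delta=n$), a $(1-\varepsilon)$-approximation algorithm whose output changes by $O(\varepsilon^{-2}\log2\Delta)$ edges in expectation when any *vertex* is deleted and the same randomness is reused.

**Theorem 2 (lower bounds).** There are absolute constants $c,C,\varepsilon_0>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$ and $\Delta\ge3$. Let $A$ be any $(1-\varepsilon)$-approximation algorithm for bipartite graphs of maximum degree at most $\Delta$, with no restriction on running time. Then there is such a graph $G$, with $r=\Theta(\Delta)$ and $\log n\le C\varepsilon^{-2}\log^2\Delta$, for which

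$$
\operatorname{sens}(A,G)\ge c\,\frac{\log\Delta}{\varepsilon^2}
\qquad\text{and}\qquad
\operatorname{avg}(A,G)\ge c\,\frac{\log\Delta}{\Delta\,\varepsilon^2}.
$$

Both bounds of Theorem 1(a) are therefore tight simultaneously in $\varepsilon$ and $r$. Taking $\Delta=3$ gives the lower bound $\Omega(\varepsilon^{-2})$ on average sensitivity.

When $\log n\ge 4C\varepsilon^{-2}$, we may take $\Delta=\lfloor\exp(\varepsilon\sqrt{(\log n)/C})\rfloor$. This gives worst-case sensitivity $\Omega(\varepsilon^{-1}\sqrt{\log n})$ on a graph with at most $n$ vertices. So for small $\varepsilon$, the bound $O_\varepsilon(1)$ claimed in [YZ21] is unattainable. Section 3.5 extends this conclusion to algorithms that succeed only with constant probability.

### 1.3 Ideas and credit

The algorithm returns a maximum-weight matching under Gumbel noise on the edges and rare random penalties on the vertices. Deleting an edge changes the set of *covered vertices* in at most two places. This fact is standard, and Behnezhad [Be] recently combined it with random vertex weights in the study of stochastic matching. The difficulty is that many vertices may change *partner*.

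Our main step, Proposition 6, bounds the probability that a vertex changes partner by a multiple of the probability that it changes between covered and uncovered. The proof uses the cavity description of optimal matchings [Al] and exponential clocks as in [BNS]. The random degree threshold in Section 2.2 is adapted from [VY], and randomizing a parameter to stabilize it is also used in [KY].

The lower bound hides a Gaussian direction in a routing problem on the hypercube. Every good matching must correlate with that direction. Gaussian integration by parts converts the correlation into sensitivity, as in the fingerprinting method of differential privacy [BUV, CWZ].

## 2. The upper bound

### 2.1 A perturbed maximum-weight matching

Fix a vertex set $V$ and parameters $L\ge2$ and $0<p<1/2$. Draw the following variables independently:

- for each pair $e$ of vertices, an exponential variable $\xi_e$ of mean $1$;
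- for each vertex $u$, a penalty $y_u$, which is $0$ with probability $1-p$ and otherwise uniform on $[0,3L]$.

Define

$$
w(uv)=L-\log\xi_{uv}-y_u-y_v .
$$

For a graph $H$ with vertices in $V$, let $M(H)$ be its maximum-weight matching, where matchings of every size are allowed. Let $\Phi(H)$ be its weight. Almost surely, distinct edge sets have distinct weights, so $M(H)$ is unique. All graphs in this subsection use the same weights.

**Lemma 3.** Let $1\le\nu\le m$. If $H$ has at most $m$ edges and $\nu(H)\le\nu$, then

$$
\mathbb E|M(H)|\ge(1-2p)\,\nu(H)-\frac{1+\log(m/\nu)}{L}\,\nu .
$$

*Proof.* Fix a maximum-cardinality matching of $H$, and keep those of its edges whose two penalties are zero. Jensen's inequality gives $\mathbb E[-\log\xi_e]\ge0$. Hence $\mathbb E\,\Phi(H)\ge L(1-2p)\nu(H)$.

On the other hand, with $t=\log(m/\nu)\ge0$,

$$
\Phi(H)\le L|M(H)|+t\nu+\sum_{e\in E(H)}(-\log\xi_e-t)_+ .
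$$

Since $\Pr[-\log\xi_e>s]\le\exp(-s)$, the last sum has expectation at most $m\exp(-t)=\nu$. Comparing the two bounds proves the lemma. ∎

**Lemma 4.** Let $F$ be a set of edges of $H$ with a common endpoint. Put $M=M(H)$ and $M'=M(H-F)$. If $M\cap F=\emptyset$, then $M=M'$. In all cases, $|V(M)\triangle V(M')|\le2$ and $\big||M|-|M'|\big|\le1$.

*Proof.* The components of $M\triangle M'$ are alternating paths and cycles. Suppose a component $Q$ contains no edge of $F$. Then $M\triangle Q$ is a matching of $H$, and $M'\triangle Q$ is a matching of $H-F$. Their weights sum to $w(M)+w(M')$, which contradicts unique optimality.

Thus every component contains an edge of $M\cap F$, and $|M\cap F|\le1$. So there is at most one component, and there is none if $M\cap F=\emptyset$. ∎

The next lemma concerns the choice made by a single vertex. Let the $\xi_i$ be finitely many independent exponentials of mean $1$, and let $y$ be an independent penalty as above. For a vector $a$ of nonnegative rates, define

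$$
\chi(a)=\begin{cases}\arg\min_i \xi_i/a_i&\text{if }\min_i\xi_i/a_i<\exp(-y),\\ \bot&\text{otherwise,}\end{cases}
$$

with the convention $\xi_i/0=\infty$.

**Lemma 5.** If $\sum_i a_i$ and $\sum_i a'_i$ are both at most $\exp(2L)$, then

$$
\Pr[\chi(a)\ne\chi(a')]\le\frac{6L}{p}\,\Pr[\text{exactly one of }\chi(a),\chi(a')\text{ is }\bot].
$$

*Proof.* Put $a_i^+=\max(a_i,a_i')$ and $a_i^-=\min(a_i,a_i')$, and define

$$
R=\sum_i a_i^+,\qquad D=\sum_i(a_i^+-a_i^-),\qquad J=\int_0^1\exp(-Rs)\,ds .
$$

Condition on $t=\exp(-y)\in(0,1]$.

*Upper bound on the left side.* Both choices are $\bot$ with probability $\exp(-Rt)$. Both choices equal $i$ whenever $\xi_i/a_i^-$ is smaller than $t$ and smaller than every $\xi_j/a_j^+$ with $j\ne i$. This event has probability

$$
\int_0^t a_i^-\exp\Big(-s\Big(a_i^-+\sum_{j\ne i}a_j^+\Big)\Big)ds\ \ge\ a_i^-\int_0^t\exp(-Rs)\,ds .
$$

Since $1-\exp(-Rt)=R\int_0^t\exp(-Rs)\,ds$, it follows that

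$$
\Pr[\chi(a)\ne\chi(a')\mid t]\le D\int_0^t\exp(-Rs)\,ds\le DJ. \tag{1}
$$

*Lower bound on the right side.* Write $Z=\sum_i a_i$ and $Z'=\sum_i a_i'$, so that $(R-Z)+(R-Z')=D$. Given $t$, exactly one choice is $\bot$ with probability

$$
\exp(-Zt)+\exp(-Z't)-2\exp(-Rt)\ \ge\ Dt\exp(-Rt),
$$

where we used $\exp(z)-1\ge z$.

Integrate over the continuous part of the law of $y$, and put $\delta=\exp(-3L)$. The unconditional probability is at least

$$
\frac{pD}{3L}\int_\delta^1\exp(-Rt)\,dt
=\frac{pD}{3L}\exp(-R\delta)\int_0^{1-\delta}\exp(-Rs)\,ds
\ge\frac{pD}{3L}\exp(-R\delta)(1-\delta)J .
$$

We have $R\delta\le2\exp(-L)<0.28$ and $\delta<0.01$. So the last expression is at least $pDJ/(6L)$. Together with (1), this proves the lemma. ∎

**Proposition 6.** If $H$ and $H'$ are graphs on $V$ of maximum degree at most $\exp(L)$, then

$$
\mathbb E\,|M(H)\triangle M(H')|\le\frac{6L}{p}\ \mathbb E\,\big|V(M(H))\triangle V(M(H'))\big| .
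$$

*Proof.* Fix a vertex $u$. Condition on all variables except $y_u$ and the $\xi_{uv}$ for $v\ne u$. Define

$$
a_v=\exp\big(L-y_v+\Phi(H-u-v)-\Phi(H-u)\big)\quad\text{if }uv\in E(H),
$$

and $a_v=0$ otherwise. The conditioning fixes these rates. Since $y_v\ge0$ and $\Phi(H-u-v)\le\Phi(H-u)$, each rate is at most $\exp(L)$. Their sum is therefore at most $\exp(2L)$.

The best matching that leaves $u$ uncovered has weight $\Phi(H-u)$. The best matching containing $uv$ has weight

$$
w(uv)+\Phi(H-u-v)=\Phi(H-u)+\log(a_v/\xi_{uv})-y_u .
$$

So the partner of $u$ in $M(H)$ is exactly $\chi(a)$, where $\bot$ means that $u$ is uncovered. Likewise, its partner in $M(H')$ is $\chi(a')$ for the rates $a'$ defined from $H'$.

Apply Lemma 5, remove the conditioning, and sum over $u$. The expected number of vertices whose partners differ is then at most the right side of the proposition. Each edge of $M(H)\triangle M(H')$ has two such endpoints, and each vertex lies on at most two of these edges. Hence $|M(H)\triangle M(H')|$ is at most the number of such vertices. ∎

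### 2.2 Proof of Theorem 1(a)

**Algorithm $A_\varepsilon$.** If $G$ has no edges, return $\emptyset$. Otherwise:

1. Set $p=\varepsilon/4$, $\lambda=1+\log(m/\nu)$ and $\Lambda=4\lambda/\varepsilon$.
2. Draw $L$ uniformly from $[\Lambda,2\Lambda]$.
3. Form $G_L$ by deleting all edges at vertices whose degree in $G$ exceeds $\exp(L)$.
4. Return $M(G_L)$, using parameters $L$ and $p$.

**Approximation.** Since $\Lambda\ge4/\varepsilon+\log r$, the number of vertices of degree greater than $\exp(\Lambda)$ is at most

$$
2m\exp(-\Lambda)\le2\nu\exp(-4/\varepsilon)\le\varepsilon\nu/4. \tag{2}
$$

Hence $\nu(G_L)\ge(1-\varepsilon/4)\nu$. For every value of $L$, Lemma 3 gives

$$
\mathbb E\big[\,|M(G_L)|\ \big|\ L\,\big]\ge(1-\varepsilon/2)(1-\varepsilon/4)\nu-\varepsilon\nu/4\ge(1-\varepsilon)\nu. \tag{3}
$$

**Sensitivity.** The case $m=1$ is trivial, so assume $m\ge2$. Fix an edge $e=uv$ and let $G'=G-e$. Let $B_e$ be the law of $M(G'_L)$ when $L$ is drawn from the interval computed for $G$. We compare $A_\varepsilon(G)$ with $B_e$, and then $B_e$ with $A_\varepsilon(G')$.

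*Changing the graph.* For a vertex $z$, let $\pi_z$ be the probability of the event

$$
\deg_G(z)-1\le\exp(L)<\deg_G(z).
$$

We have $\pi_z=0$ unless $\deg_G(z)>\exp(\Lambda)$. In that case

$$
\pi_z\le\frac1\Lambda\log\frac{\deg_G(z)}{\deg_G(z)-1}\le\frac1{\deg_G(z)} .
$$

By (2), $\sum_z\deg_G(z)\,\pi_z\le\nu$.

Use the same $L$ and the same weights for both graphs. To obtain $G'_L$ from $G_L$, first delete $e$ if it is present. Then, for each $z\in\{u,v\}$ for which the event above occurs, add some edges at $z$. Applying Lemma 4 to each of these steps gives

$$
\mathbb E\,\big|V(M(G_L))\triangle V(M(G'_L))\big|\le2\big(\Pr[e\in M(G_L)]+\pi_u+\pi_v\big).
$$

Both $G_L$ and $G'_L$ have maximum degree at most $\exp(L)$. Apply Proposition 6 conditionally on $L$, and use $L\le2\Lambda$. This gives

$$
\mathrm{EMD}(A_\varepsilon(G),B_e)\le\frac{384\lambda}{\varepsilon^2}\big(\Pr[e\in M(G_L)]+\pi_u+\pi_v\big). \tag{4}
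$$

The factor in parentheses is at most $3$. Its sum over all edges $e$ is at most $2\nu$.

*Changing the interval.* Let $\nu'$ and $\lambda'$ be the parameters of $G'$. The two uniform laws for $L$ have total variation distance at most

$$
\frac{2|\lambda-\lambda'|}{\max(\lambda,\lambda')}
\le2\Big(\log\frac m{m-1}+\log\frac\nu{\nu'}\Big)
\le\frac4m+\frac4\nu\,\mathbf 1[\nu'<\nu].
$$

Any two matchings of $G'$ differ in at most $2\nu$ edges. Therefore

$$
\mathrm{EMD}(B_e,A_\varepsilon(G'))\le\frac{8\nu}m+8\cdot\mathbf 1[\nu'<\nu]. \tag{5}
$$

An edge with $\nu'<\nu$ lies in every maximum matching, so there are at most $\nu$ such edges. The right side of (5) is thus at most $16$, and its sum over all edges is at most $16\nu$.

Combining (4) and (5) by the triangle inequality,

$$
\operatorname{sens}(A_\varepsilon,G)\le\frac{1152\lambda}{\varepsilon^2}+16,\qquad
\operatorname{avg}(A_\varepsilon,G)\le\frac1r\Big(\frac{768\lambda}{\varepsilon^2}+16\Big).
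$$

Since $\lambda=1+\log r$, these are the claimed bounds.

**Running time and precision.** The algorithm computes one maximum-cardinality matching and one maximum-weight matching. Both take polynomial time [Ed].

Finite precision suffices, by the usual isolation argument [MVV]. Conditioned on everything except $\xi_e$, the weight $w(e)$ has density at most $1$. So the best matching containing $e$ and the best matching avoiding $e$ have weights within $\tau$ with probability at most $2\tau$. The two best matchings overall are therefore within $\tau$ with probability at most $2m\tau$.

Consequently, sampling and computing to $O(\log(n/\varepsilon))$ bits reproduces the ideal output except with probability $(\varepsilon/n)^4$. This changes each earth mover's distance by $O(n^{-3})$ and the expected size by at most $(\varepsilon/n)^4\nu$. Running the algorithm with $\varepsilon/2$ absorbs the loss. ∎

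### 2.3 Proof of Theorem 1(b) and (c)

**(b)** Run $A_{\varepsilon/2}$. If its output has fewer than $(1-\varepsilon)\nu$ edges, return a maximum matching instead.

Condition on $L$. Assign each edge to one of its endpoints, and group $y_u$ with the variables $\xi_e$ assigned to $u$. These groups are independent.

Resample the group of $u$, and let $X_u$ and $X_u'$ indicate that $u$ is covered before and after. The matching $M(G_L-u)$ is unaffected. By Lemma 4, the size of the matching changes by at most $X_u+X_u'$. The Efron–Stein inequality gives

$$
\operatorname{Var}\big(|M(G_L)|\ \big|\ L\big)\le\frac12\sum_u\mathbb E\big[(X_u+X_u')^2\mid L\big]\le2\sum_u\mathbb E[X_u\mid L]\le4\nu .
$$

By (3) and Chebyshev's inequality, the output is replaced with probability at most $16/(\varepsilon^2\nu)$. So on every graph the output law moves by at most $32/\varepsilon^2$ in earth mover's distance. Both sensitivities increase by at most $64/\varepsilon^2$.

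**(c)** Return $M(G)$ with the fixed parameters $p=\varepsilon/4$ and $L=4(1+\log2\Delta)/\varepsilon$. Lemma 3 gives the approximation guarantee. Lemma 4 and Proposition 6 give $\mathbb E|M(G)\triangle M(G-v)|\le12L/p$ for every vertex $v$. ∎

## 3. The lower bound

### 3.1 The construction

We use linear-size superconcentrators.

**Fact (Valiant [Va]; Pippenger [Pi]).** There is an absolute constant $C_0$ such that, for every $N$, there is an acyclic digraph with these properties:

- It has at most $C_0N$ vertices, and all in-degrees and out-degrees are at most $2$.
- It has $2N$ *inputs* of in-degree $0$ and $2N$ other vertices, the *outputs*, of out-degree $0$.
- Any $j$ inputs can be joined to any $j$ outputs by $j$ vertex-disjoint paths, in some order.

The cited theorem gives $O(N)$ arcs. The degree bound follows by replacing each vertex with a binary in-tree followed by a binary out-tree.

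**Parameters.** Let $k\ge3$ be an integer and let $T\ge24$ be an even integer. Eventually $k=\Theta(\log\Delta)$ and $T=\Theta(1/\varepsilon)$. Put

$$
h=kT,\qquad d=h^2,\qquad b=2^{k-3}.
$$

Choose a prime $q$ with $\binom dk\le q\le2\binom dk$, and let $N=q(q-1)$. Note that $b\le q$ and $N\ge d$. Identify the $k$-subsets of $[d]$ with distinct elements of $\mathbb F_q$. For $\theta\in\{\pm1\}^d$ and $S\subseteq[d]$, let $\theta^S$ be $\theta$ with the coordinates in $S$ negated.

**A digraph.** For each $\theta\in\{\pm1\}^d$, take a copy of the superconcentrator, called *cell* $\theta$. Divide its inputs into $N$ *sources* and $N$ *in-ports*. Divide its outputs into $N$ *sinks* and $N$ *out-ports*. Sources and sinks are called *terminals*. Label the in-ports of each cell, and also its out-ports, by the pairs $(\alpha,\beta)\in\mathbb F_q^2$ with $\beta\ne0$.

For each $\theta$, each label $(\alpha,\beta)$, and each $j\in\{0,\dots,b-1\}$ such that $\alpha+j\beta$ is a $k$-subset $S$, add the arc

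$$
\text{out-port }(\alpha,\beta)\text{ of cell }\theta\ \longrightarrow\ \text{in-port }(\alpha,\beta)\text{ of cell }\theta^S .
$$

Call this arc a *link of type $S$*. Each port meets at most $b$ links. For every $\theta$ and every $k$-subset $S$, there are exactly $b(q-1)$ links from cell $\theta$ to cell $\theta^S$, one for each pair $(j,\beta)$.

Let $n_0$ be the number of vertices of this digraph. Then $4N2^d\le n_0\le C_0N2^d$, and the number of links is $\Theta(bn_0)$.

**A bipartite graph.** Replace every vertex $v$ by two vertices $v^-$ and $v^+$, joined by the *idle edge* $e_v$. Replace every arc $(u,v)$ by the edge $u^+v^-$. The resulting graph $G_0$ is bipartite, has $2n_0$ vertices, and has maximum degree at most $1+\max(2,b)$.

**A random subgraph.** Fix a smooth function $\varphi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. Let $K$ be an absolute constant bounding $|\varphi'|$ and $|\varphi''|$.

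Draw a standard Gaussian vector $x\in\mathbb R^d$. For a vertex $v$ in cell $\theta$, put

$$
\psi(v)=\psi(\theta)=\langle\theta,x\rangle/h .
$$

Given $x$, make each terminal $z$ *active* independently with probability

$$
\rho_z(x)=\begin{cases}\varphi(-\psi(z)-2)/T&\text{if $z$ is a source,}\\ \varphi(\psi(z)-2)/T&\text{if $z$ is a sink.}\end{cases}
$$

Thus active sources have $\psi<-1$, and active sinks have $\psi>1$. A source with $\psi\le-3$, or a sink with $\psi\ge3$, is active with probability exactly $1/T$.

Let $G$ be $G_0$ with the idle edges of the active terminals deleted. The remaining idle edges form a matching, whose size we call $\nu_0=\nu_0(G)$. At most half of the vertices of the digraph are terminals. So every outcome satisfies

$$
n_0/2\le\nu_0\le\nu(G)\le n_0,\qquad |E(G)|=\Theta(bn_0). \tag{6}
$$

### 3.2 The idle matching can be improved substantially

**Lemma 7.** There is an absolute constant $c_1>0$ such that $\mathbb E[\nu(G)-\nu_0]\ge c_1n_0/T$.

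*Proof.* A directed path from an active source to an active sink augments the idle matching by one: add the arcs of the path and remove the idle edges of its interior vertices. It therefore suffices to find many vertex-disjoint such paths.

Condition on the signs $\sigma_i=\operatorname{sign}(x_i)$. The *level* of $\theta$ is the number of coordinates $i$ with $\theta_i=\sigma_i$. Call a level $\ell$ *central* if $|\ell-d/2|\le5h$. Every central $\ell$ satisfies

$$
\binom d\ell\ge\frac{c_0\,2^d}{h},\qquad\qquad
2^{-k-1}\le\binom\ell k\Big/\binom dk\le2^{-k+1}, \tag{7}
$$

where $c_0>0$ is absolute. The first estimate follows from Stirling's formula, since $h=\sqrt d$. For the second, each of the $k$ factors $(\ell-i)/(d-i)$ lies between $\frac12(1-\frac{12}{kT})$ and $\frac12(1+\frac{12}{kT})$, and $T\ge24$. The same estimates hold for $d-\ell$, which is also central.

*Step 1: links with disjoint ports.* Call a pair $(\theta,S)$ with $|S|=k$ *ascending* if $\theta_i\ne\sigma_i$ for all $i\in S$ and both $\theta$ and $\theta^S$ have central levels. Call the links from $\theta$ to $\theta^S$ ascending in that case. An ascending link is *clean* if it shares neither port with another ascending link.

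Fix an ascending pair $(\theta,S)$, where $\theta$ has level $\ell$. Choose one of its links uniformly at random, so that $(j,\beta)$ is uniform. Any other link at either of its ports has type $S+(j'-j)\beta$ for some $j'\ne j$. Each of these field elements is uniform on $\mathbb F_q\setminus\{S\}$.

The ascending links leaving cell $\theta$ have at most $\binom{d-\ell}k$ types. The ascending links entering cell $\theta^S$ have at most $\binom{\ell+k}k$ types. By (7), both sets of types have size at most $2^{1-k}q$, and both contain $S$. So a uniform element of $\mathbb F_q\setminus\{S\}$ lies in a given one of these sets with probability at most $2^{1-k}$.

By the union bound, the chosen link fails to be clean with probability at most $2b\cdot2^{1-k}=1/2$. Every ascending pair therefore has at least $\kappa=b(q-1)/2$ clean links. From (7) and $\binom dk\ge q/2$ we also get

$$
\kappa\binom{d-\ell}k\ge\frac N{64}\qquad\text{for every central }\ell. \tag{8}
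$$

*Step 2: a fractional flow between cells.* Define a random walk as follows. Choose $\ell_0$ uniformly from the $h$ integers in $[d/2-5h,\ d/2-4h)$. Start at a uniformly random cell of level $\ell_0$. In each of $9T$ steps, negate a uniformly random $k$-subset of the coordinates that disagree with $\sigma$.

Every step is ascending, and the final level lies in $[d/2+4h,\ d/2+5h)$. By symmetry, given $\ell_0$, each cell of the walk is uniform on its level. By (7), a given cell is the first cell with probability at most $1/(c_02^d)$. The same bound holds for the last cell.

The walk visits level $\ell$ only if $\ell_0\equiv\ell\pmod k$, which has probability $1/k$. By (7) and (8), it uses a given ascending pair $(\theta,S)$ with probability at most

$$
\frac1k\cdot\frac h{c_02^d}\cdot\frac{64\kappa}N=\frac\kappa\mu,
\qquad\text{where }\mu=\frac{c_02^dN}{64T}.
$$

Scale the distribution of walks to have total mass $\mu$. Then each ascending pair carries mass at most $\kappa$. The mass starting at any one cell is at most $N/(64T)$, and so is the mass ending there.

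*Step 3: active terminals.* Call a walk *good* if its first cell has at least $N/(2T)$ active sources and its last cell has at least $N/(2T)$ active sinks.

Fix a walk, with first cell $\theta$. Given $\sigma$, the variable $\psi(\theta)=h^{-1}\sum_i\theta_i\sigma_i|x_i|$ has variance at most $1$ and mean

$$
\sqrt{2/\pi}\,(2\ell_0-d)/h\le-8\sqrt{2/\pi}<-6 .
$$

By Chebyshev's inequality, $\psi(\theta)>-3$ with probability at most $1/9$. If $\psi(\theta)\le-3$, the number of active sources in the cell is $\mathrm{Bin}(N,1/T)$. This is below $N/(2T)$ with probability at most $4T/N\le1/9$.

The last cell is symmetric. So each walk is good with probability at least $5/9$, and the expected mass of good walks is at least $\mu/2$.

*Step 4: disjoint paths.* Form a network whose nodes are the cells, a super-source and a super-sink. Give it the following unit-capacity arcs:

- one between cells for each clean link;
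- one from the super-source to a cell for each active source in that cell;
- one from a cell to the super-sink for each active sink in that cell.

The good walks define a feasible fractional flow. Hence there is an integral flow of at least the same value.

Clean links share no ports. So in each cell the integral flow selects a set of distinct inputs and equally many distinct outputs. Join these sets by vertex-disjoint paths inside the superconcentrator. Together with the selected links, this gives one path from an active source to an active sink for each unit of flow, and the paths are vertex-disjoint.

Therefore $\mathbb E[\nu(G)-\nu_0]\ge\mu/2\ge c_0n_0/(128\,C_0T)$. ∎

### 3.3 Improving the idle matching forces high sensitivity

Write $\varphi_v=\varphi(\psi(v))$.

**Lemma 8.** Every matching $M$ of $G$ satisfies

$$
|M|-\nu_0\le\sum_{\text{links }(u,v):\ u^+v^-\in M}(\varphi_v-\varphi_u).
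$$

*Proof.* Give $v^+$ the price $\varphi_v$ and give $v^-$ the price $1-\varphi_v$. The endpoints of an idle edge, or of an arc inside a cell, have total price $1$. The endpoints of a link $(u,v)$ have total price $1-(\varphi_v-\varphi_u)$. So the total price of $V(M)$ equals $|M|$ minus the sum in the statement.

It remains to show that this total is at most $\nu_0$. Each of the $\nu_0$ vertices $v$ that are not active terminals contributes at most $1$ through $v^-$ and $v^+$ together. An active source contributes $0$, because $v^-$ is isolated and $\varphi_v=0$. An active sink contributes $0$, because $v^+$ is isolated and $\varphi_v=1$. ∎

For an algorithm $A$, define

$$
I_A(G)=\sum_{\text{idle edges }e\in E(G)}\mathrm{EMD}\big(A(G),A(G-e)\big),
$$

and put $\eta=2k/d=2/(kT^2)$.

**Lemma 9.** Every randomized algorithm $A$ that outputs a matching satisfies

$$
\mathbb E\big[|A(G)|-\nu_0\big]\le K\eta\,n_0+\frac{2K^2\eta}{T}\ \mathbb E\,I_A(G).
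$$

*Proof.* Identify each link with the corresponding edge of $G$. For a link $a=(u,v)$ from cell $\theta$ to cell $\theta^S$, define

$$
F_a(x)=\Pr[a\in A(G)\mid x],\qquad s_a=(\theta^S-\theta)/h .
$$

Let $\partial_a$ denote the derivative with respect to $x$ in the direction $s_a$. Since $\|s_a\|_1=2k/h$, *every* cell $\theta'$ satisfies

$$
|\partial_a\psi(\theta')|=|\langle s_a,\theta'\rangle|/h\le\eta. \tag{9}
$$

We have $\psi(v)-\psi(u)=\langle s_a,x\rangle$. Therefore

$$
\varphi_v-\varphi_u=\langle s_a,x\rangle B_a(x),\qquad
B_a(x)=\int_0^1\varphi'\big((1-t)\psi(u)+t\psi(v)\big)\,dt .
$$

Here $|B_a|\le K$, and $|\partial_aB_a|\le K\eta$ by (9).

The algorithm sees only $G$. So $F_a$ is a multilinear polynomial in the probabilities $\rho_z(x)$, and $F_aB_a$ is smooth and bounded with bounded gradient. For such a function $f$, Gaussian integration by parts gives $\mathbb E[\langle s,x\rangle f(x)]=\mathbb E\langle s,\nabla f(x)\rangle$. Using Lemma 8 and $\sum_aF_a\le n_0$, we obtain

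$$
\mathbb E\big[|A(G)|-\nu_0\big]
\le\sum_a\mathbb E\big[\langle s_a,x\rangle F_aB_a\big]
=\sum_a\mathbb E\,\partial_a(F_aB_a)
\le K\eta n_0+K\,\mathbb E\sum_a|\partial_aF_a|. \tag{10}
$$

For a terminal $z$, let $G^z$ be $G$ with the idle edge $e_z$ restored if it was deleted. The partial derivative of the polynomial $F_a$ with respect to $\rho_z$ is

$$
D_{z,a}(x)=\Pr[a\in A(G^z-e_z)\mid x]-\Pr[a\in A(G^z)\mid x].
$$

By (9), $|\partial_a\rho_z|\le K\eta/T$. The chain rule now gives

$$
\sum_a|\partial_aF_a|\le\frac{K\eta}T\sum_z\sum_a|D_{z,a}|. \tag{11}
$$

Every coupling of two random edge sets satisfies $\sum_a|\Pr[a\in M]-\Pr[a\in M']|\le\mathbb E|M\triangle M'|$. Apply this for each value of $G^z$ and use the triangle inequality. This gives

$$
\sum_a|D_{z,a}(x)|\le\mathbb E\big[\mathrm{EMD}(A(G^z),A(G^z-e_z))\ \big|\ x\big].
$$

Given $x$, the activity of $z$ is independent of $G^z$. With probability at least $1/2$ the terminal $z$ is inactive, and then $G=G^z$. Hence

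$$
\sum_a|D_{z,a}(x)|\le2\,\mathbb E\big[\mathbf 1[e_z\in E(G)]\cdot\mathrm{EMD}(A(G),A(G-e_z))\ \big|\ x\big].
$$

The sum of the right side over $z$ is at most $2\,\mathbb E[I_A(G)\mid x]$. Substituting into (11) and then (10) proves the lemma. ∎

### 3.4 Proof of Theorem 2

Set $k=3+\lfloor\log_2(\Delta-1)\rfloor$. Then $(\Delta-1)/2<b\le\Delta-1$, so $G_0$ has maximum degree at most $\Delta$.

Let $T$ be the largest even integer not exceeding $c_1/(2\varepsilon)$. Choose $\varepsilon_0$ small enough that $T\ge\max(24,\,32K/c_1)$. With $\gamma=c_1n_0/T$, we then have

$$
\varepsilon n_0\le\gamma/2\qquad\text{and}\qquad K\eta n_0\le\gamma/16 .
$$

For every algorithm $A$ that outputs a matching, Lemma 9 now yields

$$
\mathbb E\big[|A(G)|-\nu_0\big]\ge\frac\gamma8
\quad\Longrightarrow\quad
\mathbb E\,I_A(G)\ge\frac{c_1}{64K^2}\,kT^2n_0. \tag{12}
$$

Let $A$ be a $(1-\varepsilon)$-approximation algorithm. By Lemma 7 and (6),

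$$
\mathbb E\big[|A(G)|-\nu_0\big]\ge\gamma-\varepsilon n_0\ge\gamma/2 .
$$

So by (12), some outcome $G$ has $I_A(G)=\Omega(kT^2n_0)$.

This graph has at most $n_0$ idle edges, and by (6) it has $\Theta(\Delta n_0)$ edges in total. Hence

$$
\operatorname{sens}(A,G)=\Omega(kT^2)=\Omega\Big(\frac{\log\Delta}{\varepsilon^2}\Big),\qquad
\operatorname{avg}(A,G)=\Omega\Big(\frac{\log\Delta}{\Delta\,\varepsilon^2}\Big).
$$

Equation (6) also gives $r=\Theta(\Delta)$. Finally, $n=2n_0\le2C_0q^22^d\le8C_0\,8^d$. So $\log n=O(k^2T^2)=O(\varepsilon^{-2}\log^2\Delta)$. ∎

### 3.5 Algorithms with constant success probability

Keep the parameters of Section 3.4. Suppose $A$ returns a matching of size at least $(1-\varepsilon)\nu$ only with probability at least $1/2$. Let $s$ bound its worst-case sensitivity on graphs of maximum degree at most $\Delta$. We show that $s+1=\Omega(\varepsilon^{-1}\log\Delta)$.

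Put $g=|A(G)|-\nu_0$. By Lemma 7, $\mathbb E\,g_+\ge\frac12(\gamma-\varepsilon n_0)\ge\gamma/4$.

Define an algorithm $A'$ on spanning subgraphs of $G_0$. It keeps the output of $A$ with probability $\min(1,8g_+/\gamma)$, and otherwise returns the idle matching. Since $g\cdot\min(1,8g_+/\gamma)\ge g_+-\gamma/8$, the algorithm $A'$ satisfies the hypothesis of (12).

Now delete an idle edge and couple the two outputs of $A$ optimally. The value of $g$ changes by at most $s+1$ in expected absolute value. The two decisions of $A'$ can therefore be coupled to differ with probability at most $8(s+1)/\gamma$. So the outputs of $A'$ are at distance at most

$$
s+1+2n_0\cdot\frac{8(s+1)}\gamma=O\big(T(s+1)\big).
$$

By (12), $T(s+1)=\Omega(kT^2)$, which proves the claim.

## 4. What remains open

Our bounds are tight in terms of $\varepsilon$ and $\Delta$, and in terms of $\varepsilon$ and $m/\nu$. For fixed small $\varepsilon$, the optimal worst-case sensitivity as a function of $n$ alone lies between $\Omega(\sqrt{\log n})$ and $O(\log n)$. We also do not determine the largest approximation ratio at which constant worst-case sensitivity is possible. It lies between $1/2$ and $1-\varepsilon_0$.
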